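\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\triangle$\medskip}

\title[Convergence of descent methods in vector optimization]{\L ojasiewicz inequalities and convergence of descent methods in constrained vector optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper settles the question of whether the basic descent methods of multiobjective optimization converge to a single point when the data are tame but not convex. The cost mapping is locally Lipschitz, the constraint set is closed, and both are definable in an arbitrary o-minimal structure. We first prove a vector Kurdyka--\L ojasiewicz inequality for the Rabier function, together with a version that is uniform along monotone chains of values. These inequalities and the Ekeland variational principle show that the steepest descent method of Fliege and Svaiter, the proximal gradient method, and the steepest descent dynamics have finite length and converge to a Pareto critical point whenever they have a cluster point. We also obtain length bounds that are uniform in definable families, rates of convergence, and an $O(1/\varepsilon)$ iteration bound.
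\end{abstract}

\maketitle

\section{Introduction}

A descent method for several objectives looks at each iteration for a move that improves all of them at once. Such methods have a large literature; see, e.g., \cite{AGG,AG,Des,FS,FVV,GS,TFY,TFY2} and the works cited there. For nonconvex objectives the usual guarantee is only that cluster points are critical. We show that the iterates themselves converge as soon as the data are polynomial or, more generally, definable in an o-minimal structure.

We work with the problem
\begin{equation}\label{VP}
\text{\rm Min}_{\,\R^m_+}\big\{f(x)\,\big|\,x\in\Omega\big\},\tag{VP}
\end{equation}
in which $f=(f_1,\ldots,f_m)\colon\R^n\to\R^m$ is locally Lipschitz and $\Omega\subset\R^n$ is nonempty and closed. The prototype, for smooth $f$ and $\Omega=\R^n$, is the steepest descent method of Fliege and Svaiter \cite{FS}. It moves against the shortest vector in the convex hull of the gradients $\nabla f_i(x)$. The results known to us on the convergence of the whole sequence, or of the corresponding continuous trajectory, need assumptions of the following kinds:
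\begin{itemize}
\item the objectives are convex or quasiconvex \cite{AGG,AG,BLM,GS};
\item an error bound or a multiobjective inequality of \L ojasiewicz type is postulated in advance, as is done for the rates in \cite{TFY2}.
\end{itemize}
For $m=1$ nothing of this sort is needed. The inequalities of \L ojasiewicz \cite{Loj} and Kurdyka \cite{Kur} hold for every analytic or definable function, and they imply that:
\begin{itemize}
\item bounded descent sequences have finite length and converge \cite{AMA,AB,ABS};
\item lengths inside a bounded set admit uniform bounds \cite{DK,Josz}.
\end{itemize}
Some tameness is necessary, since convergence may fail for $C^\infty$ functions \cite{AMA}. To our knowledge, it has remained open whether tameness is also sufficient when $m\ge2$, even for two polynomial objectives. The scalar theory does not apply directly: the weights change at every step, and the Pareto critical values typically fill a hypersurface instead of a finite set. The gradient inequality has been extended to definable mappings \cite{Kur22} and to set-valued mappings of one real variable \cite{DD}, but as far as we know these extensions do not take the order of the image space into account.

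Our approach comes from the existence theory of Kim, Mordukhovich, Ph\d{a}m, and Tuyen \cite{KMPT}. They measure criticality for \eqref{VP} by a Rabier function $\nu$, apply the Ekeland principle to the largest deviation of the objectives from a reference value, and use the maximum rule to obtain a point where $\nu$ is small. In their paper this turns a failure of properness into a Palais--Smale sequence. We apply the same device to each step of a method: a long step with little decrease produces an almost critical point. We then show that o-minimality limits how much of this can happen along a monotone chain of values.\medskip

Our {\bf main results}, for definable $f$ and $\Omega$, are the following.

{\bf(a)} A {\em vector Kurdyka--\L ojasiewicz inequality} holds at every value $\bar y\in\R^m$. On a bounded part of $\Omega$ we have
\[
\psi'\Big(\min_{1\le i\le m}\big(f_i(x)-\bar y_i\big)\Big)\,\nu(x)\ge1
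\]
whenever all the differences $f_i(x)-\bar y_i$ are positive and small (Theorem~\ref{T31}). There is also a {\em uniform} version (Theorem~\ref{T32}). It implies that strictly ordered chains of Pareto critical values have bounded cardinality.

{\bf(b)} Every steepest descent or proximal gradient sequence with a cluster point has {\em finite length} and {\em converges} to a Pareto critical point (Theorems~\ref{T42} and \ref{T43}). The same holds for the continuous dynamics.

{\bf(c)} A steepest descent trajectory has length at most $CR$ inside a ball of radius $R$, where for polynomial $f$ the constant $C$ depends {\em only on $n$, $m$, and the degree} (Theorem~\ref{T41}). The discrete counterpart shows that, for Lipschitz gradients, a bounded sequence has only $O(1/\varepsilon)$ iterates with $\nu\ge\varepsilon$. The general nonconvex bound for reaching $\nu<\varepsilon$ is $O(1/\varepsilon^2)$ \cite{FVV,TFY2}.\medskip

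Section~\ref{S2} collects the tools from variational analysis and o-minimal geometry. Section~\ref{S3} proves the two inequalities, and Section~\ref{S4} applies them to descent methods. Section~\ref{S5} lists questions that remain open.

\section{Preliminaries}\label{S2}

The norm $\|\cdot\|$ is Euclidean, $B(x,r)$ is a closed ball, and $e:=(1,\ldots,1)\in\R^m$. We write $y\leqq y'$ if $y_i\le y_i'$ for all $i$, and $y<y'$ if $y_i<y_i'$ for all $i$. The corresponding closed and open {\em boxes} are $[y,y']$ and $(y,y')$. A {\em chain} is a sequence $y^1<y^2<\cdots$. The unit simplex in $\R^m$ is denoted by $\Delta$.

\subsection{Subdifferentials and the Rabier function}
The symbols $\partial$ and $N(\cdot\,;\Omega)$ stand for the limiting subdifferential and normal cone \cite{Mor}.

\begin{definition}
For $x\in\Omega$ and $y\geqq f(x)$ put
\[
\nu(x,y):=\inf\Big\{\Big\|\sum_{i=1}^m\lambda_iv^i+w\Big\|\;\Big|\;
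\begin{array}{l}v^i\in\partial f_i(x),\ w\in N(x;\Omega),\ \lambda\in\Delta,\\ \lambda_i\big(y_i-f_i(x)\big)=0\ \text{ for all }i\end{array}\Big\},
\]
with $\inf\emptyset=\infty$. For all other pairs put $\nu(x,y):=\infty$. The {\em Rabier function} is $\nu(x):=\nu(x,f(x))$. If $\nu(x)=0$, then $x$ is a {\em Pareto critical point} and $f(x)$ is a {\em Pareto critical value}.
\end{definition}

The function $\nu(x)$ is the one-sided Rabier function of \cite[Remark~3.1]{KMPT}. The sets $\partial f_i(x)$ are locally bounded, and $\partial f_i$ and $N(\cdot\,;\Omega)$ have closed graphs. Hence $\nu\colon\R^n\times\R^m\to[0,\infty]$ is lower semicontinuous.

The first lemma combines the Fermat, sum, and maximum rules.

\begin{lemma}[{see \cite[Theorems~3.36 and 3.46]{Mor}}]\label{L21}
Let $\phi_0,\ldots,\phi_m$ be locally Lipschitz, and let $u$ be a local minimizer of $\phi_0+\max_{i\ge1}\phi_i$ on $\Omega$. Then
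\[
0\in\partial\phi_0(u)+\sum_{i=1}^m\lambda_i\partial\phi_i(u)+N(u;\Omega)
\]
for some $\lambda\in\Delta$ supported on the indices that attain the maximum at $u$.
\end{lemma}

\begin{lemma}[{see \cite{Eke}}]\label{L22}
Let $\Theta\colon\Omega\to[0,\infty)$ be continuous, $x\in\Omega$, and $\sigma>0$. Then there is $u\in\Omega$ such that $\Theta(u)+\sigma\|u-x\|\le\Theta(x)$ and $u$ minimizes $\Theta+\sigma\|\cdot-u\|$ on $\Omega$.
\end{lemma}

\subsection{Definable data}
Fix an o-minimal structure on the real field. We use its standard properties \cite{vdD,vdDM}: the monotonicity theorem, definable choice, curve selection, smooth cell decomposition, the inequality $\dim(\overline K\setminus K)<\dim K$, and the uniform bound on the number of connected components in a definable family.

{\em From now on $f$ and $\Omega$ are definable.} A {\em definable family of problems} is a family of such pairs $(f_\omega,\Omega_\omega)$ that is jointly definable in the parameter $\omega$. The function $\nu$ is then jointly definable as well. For example, polynomial problems with fixed dimensions, degree bound, and number of constraints form one family.

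\begin{lemma}[{see \cite{BDLS}}]\label{L23}
Let $g\colon\R^n\to\R\cup\{\infty\}$ be lower semicontinuous and definable. Its domain is a finite disjoint union of definable $C^1$ manifolds $M$ such that $g|_M$ is $C^1$ and $\langle v,d\rangle=D(g|_M)(x)d$ for all $x\in M$, $v\in\partial g(x)$, and $d\in T_xM$.
\end{lemma}

The next consequence, together with lower semicontinuity and definability, is all that Section~\ref{S3} uses about $\nu$.

\begin{lemma}\label{L24}
Let $t\mapsto(x(t),y(t))$ be a definable mapping of an interval into $\R^n\times\R^m$. For all but finitely many $t$ with $\nu(x(t),y(t))<\infty$ we have
\[
\min_{1\le i\le m}y_i'(t)\le\nu(x(t),y(t))\,\|x'(t)\|.
\]
\end{lemma}
\pf Apply Lemma~\ref{L23} to each $f_i$ and to the indicator function of $\Omega$. After discarding finitely many $t$, we may assume the following near $t$: the mapping is $C^1$, the point $x(\cdot)$ stays in one manifold of each partition, and each $y_i-f_i\circ x$ is either identically zero or positive. For any $\lambda,v^i,w$ admissible in the definition of $\nu(x(t),y(t))$ we then get
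\[
\min_iy_i'(t)\le\sum_i\lambda_iy_i'(t)=\sum_i\lambda_i(f_i\circ x)'(t)=\Big\langle\sum_i\lambda_iv^i+w,\,x'(t)\Big\rangle .
\]
It remains to apply the Cauchy--Schwarz inequality and take the infimum.\epf

\section{\L ojasiewicz inequalities, monotone paths, and critical values}\label{S3}

We begin with the local inequality. As in the scalar case \cite{Kur}, the proof follows a curve on which $\nu$ is small. The difficulty is to choose this curve so that all the objectives increase along it.

\begin{theorem}\label{T31}
Let $X\subset\R^n$ be a closed ball, let $\bar y\in\R^m$, and put $h(y):=\min_i(y_i-\bar y_i)$. There are $\gamma>0$ and a continuous concave definable function $\psi$ on $[0,\gamma)$, of class $C^1$ on $(0,\gamma)$ with $\psi(0)=0$ and $\psi'>0$, such that
\begin{equation}\label{KL}
\psi'\big(h(y)\big)\,\nu(x,y)\ge1\quad\text{whenever}\quad x\in X,\quad\bar y<y<\bar y+\gamma e.
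\end{equation}
If the structure is polynomially bounded, one can take $\psi(s)=\kappa s^{1-\theta}$ with $\kappa>0$ and $\theta\in[1/2,1)$.
\end{theorem}
\pf Assume that $\bar y=0$. For $0<s\le t$ let
\[
\mu(s,t):=\min\big\{\nu(x,y)\,\big|\,x\in X,\ h(y)=s,\ y\leqq te\big\}\in[0,\infty].
\]
This is nonincreasing in $t$. Choose a minimizer $(x(s,t),y(s,t))$ definably and put $w(t):=\lim_{s\downarrow0}y(s,t)\in[0,te]$. Since $w(t)\to0$ as $t\downarrow0$, there is an interval $(0,t_1)$ on which each $w_i$ is continuous and either identically zero or strictly increasing. Fix $t_0\in(0,t_1)$ and consider the definable set
\[
S:=\big\{(s,y)\,\big|\,0<s<t_0,\ y\geqq w(t_0)+se,\ \nu(x,y)\le\mu(s,t_0)\text{ for some }x\in X\big\}.
\]

Let $t\in(t_0,t_1)$. Then $(s,y(s,t))\in S$ for all small $s$. Indeed, $\mu(s,t)\le\mu(s,t_0)$. If $w_i\equiv0$, then $y_i(s,t)\ge s$, and otherwise $y_i(s,t)\to w_i(t)>w_i(t_0)$. Hence $(0,w(t))\in\overline S$, and letting $t\downarrow t_0$ gives $(0,w(t_0))\in\overline S$.

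Curve selection and definable choice now provide definable curves $x(s)\in X$ and $y(s)$, for small $s>0$, such that
\[
y(s)\to w(t_0)\ \text{ as }s\downarrow0,\qquad y(s)\geqq w(t_0)+se,\qquad\nu(x(s),y(s))\le\mu(s,t_0).
\]
Each function $y_i(s)-w_i(t_0)-s$ is nonnegative and tends to zero, so it is nondecreasing near $0$. Thus $y_i'(s)\ge1$ for all $i$. By Lemma~\ref{L24}, we have $1\le\mu(s,t_0)\|x'(s)\|$ for all small $s$ with $\mu(s,t_0)<\infty$. Put
\[
\psi(s):=s+\sum_{l=1}^n|x_l(s)-x_l(0+)|.
\]
The functions $x_l$ are monotone near $0$. So on some interval $(0,\gamma)$ with $\gamma<t_0$, the derivative $\psi'$ is continuous and monotone, $\psi'\ge1+\|x'\|$, and $\psi'(s)\mu(s,t_0)\ge1$. This gives \eqref{KL}. If $\psi$ is not concave, then $\psi'$ is bounded near $0$, and we replace $\psi$ by a linear function.

In a polynomially bounded structure we have $\psi(s)=O(s^{1-\theta})$ for some $\theta\in[1/2,1)$. Concavity then gives $\psi'(s)\le\psi(s)/s=O(s^{-\theta})$.\epf

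The minimum in \eqref{KL} cannot be replaced by the usual scalarizations.

\begin{example}
Let $\Omega=\R^2$, $f(x)=(x_1^2,x_2^2)$, and $\bar y=0$. Then $\nu(x)=2|x_1x_2|/\|x\|\ge\sqrt{2h(f(x))}$ for $x\ne0$. On the other hand, if one coordinate is small and fixed while the other tends to zero, then $\nu(x)\to0$. Therefore \eqref{KL} fails for every $\psi$ if $h(y)$ is replaced by $\max_iy_i$ or by $\langle\lambda,y\rangle$ with $\lambda\in\Delta$.
\end{example}

The size $\gamma$ in Theorem~\ref{T31} depends on $\bar y$ in an uncontrolled way. For uniform estimates we need a substitute for curve selection that starts from a long finite chain instead of a convergent sequence.

\begin{definition}
A {\em monotone path} is a continuous definable mapping $[0,1]\to\R^m$ with nondecreasing coordinates. A $C^1$ submanifold $M\subset\R^m$ has {\em constant ranks} if, for every $I\subset\{1,\ldots,m\}$, the coordinate projection $\pi_I\colon M\to\R^I$ has locally constant rank.
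\end{definition}

The latter property is close to the quasi-affine property of \cite{BGV}. The proof below combines a local-to-global argument of Tietze--Nakajima type with the edge following of the simplex method.

\begin{lemma}\label{L31}
Let $M$ be a connected definable $C^1$ submanifold with constant ranks that is a closed subset of an open box $Q$. If $u,u'\in M$ and $u\leqq u'$, then a monotone path in $M$ joins $u$ to $u'$.
\end{lemma}
\pf {\em Step 1. Let $p\in M$, and let $\epsilon_i=\pm1$ for $i\in I$. If $p$ is a limit of points $y\in M$ with $\epsilon_i(y_i-p_i)>0$ for all $i\in I$, then some $v\in T_pM$ satisfies $\epsilon_iv_i>0$ for all $i\in I$.}

Otherwise Gordan's theorem gives a nonzero $\lambda\geqq0$ with $\sum_{i\in I}\lambda_i\epsilon_iv_i=0$ on $T_pM$. Choose $\lambda$ with minimal support $S$. Every linear relation among the coordinates $v_i$, $i\in S$, on $T_pM$ is a multiple of this one, since otherwise a combination of the two would be a nonnegative relation with smaller support. So $\pi_S$ has rank $|S|-1$ at $p$, and hence near $p$. It therefore maps a neighborhood of $p$ into a $C^1$ hypersurface of $\R^S$ whose normal at $\pi_S(p)$ is $(\lambda_i\epsilon_i)_{i\in S}$. Consequently,
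\[
\sum_{i\in S}\lambda_i\epsilon_i(y_i-p_i)=o\big(\|\pi_S(y-p)\|\big)\quad\text{as }y\to p\text{ in }M.
\]
This is impossible along points at which all the terms are positive.

{\em Step 2. The points $u$ and $u'$ lie in one component of $M\cap[u,u']$.}

Put $D_0:=[u,u']$. Take a compact box $D_1\subset Q$ whose interior contains $D_0$ and some path in $M$ from $u$ to $u'$. Let $D_t:=(1-t)D_0+tD_1$, and let $t^*$ be the infimum of those $t$ for which $u$ and $u'$ lie in one component of the compact set $M\cap D_t$. The infimum is attained, because a nested intersection of compact connected sets is connected.

Suppose that $t^*>0$. Write $D:=D_{t^*}$, and let $U$ be the component of $u$ in $M\cap\operatorname{int}D$. Then $\overline U\cap\operatorname{int}D=U$. We claim that $\overline U$ is open in $M\cap D$.

Only points $p\in\overline U$ on the boundary of $D$ need attention. Near $p$, the box $D$ is given by inequalities $\epsilon_i(y_i-p_i)\ge0$, $i\in I$. Take $v$ from Step~1 and a chart of $M$ at $p$ in which $v$ is the first coordinate direction. The functions $\epsilon_i(y_i-p_i)$ increase strictly in this direction near $p$. So in a small cylinder of the chart, $M\cap D$ is the epigraph of a continuous function and $M\cap\operatorname{int}D$ is its strict epigraph. The strict epigraph is connected, meets $U$, and is dense in the epigraph. This proves the claim.

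Thus $\overline U$ is open and closed in $M\cap D$. It contains $u'$, and so $u'\in U$. A path in $U$ from $u$ to $u'$ lies in $D_t$ for some $t<t^*$, a contradiction. Hence $t^*=0$.

{\em Step 3. Construction of the path.}

Let $u\ne u'$ and $Z:=\{i\,|\,u_i=u_i'\}$. By Step~2, the point $u$ is not isolated in $M\cap[u,u']$. A limit of secants gives a nonzero $v\in T_uM$ with $v\geqq0$ and $v_i=0$ for $i\in Z$. Choose such a vector whose zero set $J\supset Z$ is maximal. Then $T_uM\cap\ker\pi_J=\R v$, since otherwise adding a multiple of another vector from this subspace would enlarge $J$.

The ranks are constant on the connected manifold $M$. Hence $E:=\{y\in M\,|\,\pi_J(y)=\pi_J(u)\}$ is a one-dimensional submanifold, closed in $Q$, on which $dy_i\ne0$ for all $i\notin J$. Follow $E$ from $u$ in the direction $v$. The coordinates outside $J$ increase strictly. Since $E$ is closed in $Q$, we reach a first point $\widetilde u\in[u,u']$ with $\widetilde u_i=u_i'$ for some $i\notin J$. The arc traversed is definable. Replacing $u$ by $\widetilde u$ enlarges $Z$, so we arrive at $u'$ after at most $m$ arcs.\epf

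\begin{lemma}\label{L32}
For every definable family of subsets of $\R^m$ there is $N\in\mathbb N$ with the following property. If a member $K$ contains a chain $y^1<\cdots<y^N$, then for some $p$ it contains a monotone path from a point $\leqq y^p$ to a point $\geqq y^{p+1}$.
\end{lemma}
\pf We use induction on a bound $d$ for the dimensions of the members. If $d=0$, their cardinalities are bounded, and the claim is vacuous for large $N$.

Let $d\ge1$. Denote by $K^\circ$ the set of points of $K$ near which $K$ is a $d$-dimensional $C^1$ submanifold with constant ranks, and put $F:=\overline K\setminus K^\circ$. These sets form definable families, and $\dim F<d$ by cell decomposition. For $\varepsilon>0$, choose definably for each point of $F$ a point of $K$ at distance less than $\varepsilon$ from it. The chosen points form a set $K_\varepsilon\subset K$ of dimension less than $d$.

Let $N'$ be the constant given by the induction hypothesis for the family of all $K_\varepsilon$. Choose $q$ so that $K\cap Q$ has at most $q-2$ components for every member $K$ and every open box $Q$. We show that $N:=2N'q+1$ works. Index the chain from $0$ and put
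\[
Q_j:=\big(y^{jq},y^{(j+1)q}\big),\qquad j=0,\ldots,2N'-1.
\]

Suppose that some $Q_j$ misses $F$. Then $K\cap Q_j$ is a submanifold with constant ranks that is closed in $Q_j$. It contains $q-1$ points of the chain, so two of them lie in one component, and Lemma~\ref{L31} joins them by a monotone path.

Otherwise every $Q_j$ meets $F$, and hence meets $K_\varepsilon$ if $\varepsilon$ is small. Points $z^j\in K_\varepsilon\cap Q_j$ with $j$ even form a chain of $N'$ elements. By induction, $K_\varepsilon$ contains a monotone path from a point $\leqq z^j$ to a point $\geqq z^{j+2}$ for some $j$. Since $z^j<y^{(j+1)q}<y^{(j+1)q+1}<z^{j+2}$, this path is as required.\epf

We can now prove the uniform inequality. It says that among any $N-1$ consecutive boxes there is one on which a \L ojasiewicz inequality holds with controlled size.

\begin{theorem}\label{T32}
For every definable family of problems there is $N\in\mathbb N$ with the following property. Take any member of the family, a closed ball $B\subset\R^n$ of radius $R>0$, numbers $s_1<\cdots<s_N$, and vectors $z^1\leqq\cdots\leqq z^N$ in $\R^m$. Then there are $p<N$ and a continuous function $\eta\colon[s_p,s_{p+1}]\to(0,\infty)$ such that $\int\eta\le9nR$ and
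\[
\eta(s)\,\nu(x,z+se)\ge1\quad\text{for all}\quad x\in B,\ \ s\in[s_p,s_{p+1}],\ \ z\in[z^p,z^{p+1}].
\]
\end{theorem}
\pf For a closed box $Q$ put
\[
\mu_Q(s):=\min\big\{\nu(x,z+se)\,\big|\,x\in B,\ z\in Q\big\}\in[0,\infty].
\]
For $\varepsilon>0$ and $\tau\in\{-1,1\}^n$ consider the subset of $\R^{1+m+n}$ given by
\[
K:=\Big\{\big(s,\ z+\varepsilon se,\ (\tau_lx_l+\varepsilon s)_{l=1}^n\big)\ \Big|\ x\in B,\ \nu(x,z+se)\le\mu_Q(s)\Big\}.
\]
As the problem, $B$, $Q$, $\varepsilon$, and $\tau$ vary, both $\mu_Q$ and $K$ run through definable families. We may therefore fix the following constants.
\begin{itemize}
\item $N_1$ is given by Lemma~\ref{L32} for the sets $K$.
\item $N_2$ is such that any sequence of $N_2$ points of $\R^n$ has a subsequence of length $N_1$ that is monotone in each coordinate (Erd\H os--Szekeres).
\item $N_3$ is such that, after removing at most $N_3$ points from $\R$, on each remaining interval $\mu_Q$ is continuous and either identically zero or positive.
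\end{itemize}
Put $T:=(N_3+1)N_2+N_3$. By Ramsey's theorem, choose $N$ so that any coloring of the $5$-element subsets of $\{1,\ldots,N\}$ with $4^m$ colors has a homogeneous subset of size $6T$. Given the data, fix $\varepsilon\in(0,1/2]$ with $\varepsilon(s_N-s_1)\le R$.

{\em Step 1. A monotone sequence of minimizers.} For indices $a<p<b$, let $(x(a,p,b),\zeta(a,p,b))$ attain the minimum defining $\mu_{[z^a,z^b]}(s_p)$. Color $a<r<p<r'<b$ by the pair of sets
\[
I_-:=\{i\,|\,\zeta_i(a,p,b)\le z_i^r\},\qquad I_+:=\{i\,|\,\zeta_i(a,p,b)\ge z_i^{r'}\}.
\]
Pass to a homogeneous subset and renumber it as $1,\ldots,6T$. For $k=1,\ldots,T$ put $(a_k,p_k,b_k):=(2k,2T+2k,4T+2k)$, and denote the corresponding minimizer by $(x^k,\zeta^k)$. Homogeneity gives
\[
\begin{array}{ll}
z_i^{a_k}\le\zeta_i^k\le z_i^{a_k+1}&\text{if }i\in I_-,\\[2pt]
z_i^{b_k-1}\le\zeta_i^k\le z_i^{b_k}&\text{if }i\in I_+,\\[2pt]
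z_i^{p_k-1}<\zeta_i^k<z_i^{p_k+1}&\text{otherwise.}
\end{array}
\]
In each case $\zeta_i^k$ is nondecreasing in $k$. All the boxes $[z^{a_k},z^{b_k}]$ contain $Q:=[z^{2T},z^{4T+2}]$, and therefore $\nu(x^k,\zeta^k+s_{p_k}e)\le\mu_Q(s_{p_k})$.

{\em Step 2. A monotone path.} At least $N_2$ of the numbers $s_{p_k}$ lie in one interval on which $\mu_Q$ is continuous and either zero or positive. Along $N_1$ of these indices, and for a suitable $\tau$, all the sequences $\tau_lx_l^k$ are nondecreasing. The corresponding triples $(s_{p_k},\zeta^k,x^k)$ define a chain in $K$. By Lemma~\ref{L32}, $K$ contains a monotone path whose first coordinate covers $[s',s'']$, where $s'<s''$ are two of the selected numbers $s_{p_k}$.

For all but finitely many $s\in[s',s'']$, the path has exactly one point with first coordinate $s$. This point determines definable functions $x(s)\in B$ and $z(s)$. Since $z+\varepsilon se$ and $\tau_lx_l+\varepsilon s$ are nondecreasing, we have
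\[
\big(z_i(s)+s\big)'\ge1-\varepsilon\ge\tfrac12,\qquad\int_{s'}^{s''}|x_l'(s)|\,ds\le2R+2\varepsilon(s''-s')\le4R.
\]
By Lemma~\ref{L24}, $\frac12\le\mu_Q(s)\|x'(s)\|$ for all but finitely many $s$ with $\mu_Q(s)<\infty$. So $\mu_Q$ is not identically zero on $[s',s'']$. Hence it is positive and continuous there, and
\[
\int_{s'}^{s''}\frac{ds}{\mu_Q(s)}\le2\int_{s'}^{s''}\|x'(s)\|\,ds\le8nR.
\]

Put $\eta:=1/\mu_Q+R/(s''-s')$. Return to the original numbering and take $p$ with $s_p=s'$. Then $s_{p+1}\le s''$ and $[z^p,z^{p+1}]\subset Q$, so the restriction of $\eta$ to $[s_p,s_{p+1}]$ has the required properties.\epf

A definable scalar function has finitely many critical values. Here is the vector counterpart, in which $\Omega$ may be unbounded.

\begin{corollary}\label{C31}
For a definable family of problems, every chain of Pareto critical values of a member has fewer than $N$ elements, with $N$ as in Theorem~\ref{T32}.
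\end{corollary}
\pf Suppose that $f(x^1)<\cdots<f(x^N)$ and $\nu(x^p)=0$ for all $p$. Take a ball containing all $x^p$, and put $s_p:=p\varepsilon$ and $z^p:=f(x^p)-s_pe$. For small $\varepsilon>0$ the vectors $z^p$ increase. Theorem~\ref{T32} then gives $\nu(x^p)>0$ for some $p$, a contradiction.\epf

A polyhedral ordering cone $\{y\,|\,Ay\geqq0\}$ reduces to our setting on replacing $f$ by $Af$. For other cones the results of this section fail.

\begin{example}\label{E32}
Order $\R^3$ by the cone $P:=\{y\,|\,y_1,y_3\ge0,\ y_1y_3\ge y_2^2\}$, and let $f(x):=(x,x^2,x^3+x^5)$ on $\R$. For $0<x<1/\sqrt5$, the form $y_1y_3-y_2^2$ equals $x^6>0$ at $f(x)$ and $5x^4-x^2<0$ at $f'(x)$. Thus $f(x)\in\operatorname{int}P$, while $\pm f'(x)\notin P$, so $x$ is critical for this order. Critical values therefore accumulate at $0$ from inside $\operatorname{int}P$, and they contain an infinite strictly decreasing chain.
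\end{example}

\section{Convergence of descent methods}\label{S4}

We first bound the length of a general class of descent processes, described without derivatives. We then show that the standard methods belong to it.

\subsection{Length of descent sequences and curves}

\begin{definition}
For $x,x^+\in\Omega$ let $\delta(x,x^+):=\min_i\big(f_i(x)-f_i(x^+)\big)$. Given $c\in(0,1]$, the pair $(x,x^+)$ is a {\em $c$-step} if $\delta:=\delta(x,x^+)>0$ and
\[
u\in\Omega,\quad f(u)\leqq f(x)-\delta e\quad\Longrightarrow\quad\|u-x\|\ge c\|x^+-x\|.
\]
\end{definition}

In words, the same common decrease cannot be achieved by a much shorter move. The next lemma adapts the variational argument of \cite[Theorem~3.1]{KMPT}. The change of scale in it is the one used for nonlinear error bounds in \cite{CM}.

\begin{lemma}\label{L41}
Let $(x,x^+)$ be a $c$-step, let $\delta:=\delta(x,x^+)$, and let $r>0$. Suppose that a continuous function $\eta\colon[0,\delta]\to(0,\infty)$ satisfies $\eta(t)\,\nu(u,f(x)-te)\ge1$ for all $t\in[0,\delta]$ and $u\in B(x,r)$. Then
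\[
\min\big\{c\|x^+-x\|,\,r\big\}\le\int_0^\delta\eta(t)\,dt.
\]
\end{lemma}
\pf Denote the integral by $\ell$ and suppose that the inequality fails. Choose $\sigma\in(0,1)$ with $\ell/\sigma<\min\{c\|x^+-x\|,r\}$. Set $\eta(t):=\eta(0)$ for $t<0$ and define
\[
\phi(u):=\max_i\big(f_i(u)-f_i(x)\big),\qquad\Theta(u):=\int_{\min\{-\phi(u),\delta\}}^{\delta}\eta(t)\,dt.
\]
The function $\Theta$ is continuous and nonnegative, and $\Theta(x)=\ell$. Let $u$ be given by Lemma~\ref{L22}. Then $\|u-x\|\le\ell/\sigma$. The inequality $\Theta(u)\le\Theta(x)$ gives $\phi(u)\le0$, and the definition of a $c$-step gives $\phi(u)>-\delta$. So $t:=-\phi(u)$ lies in $[0,\delta)$.

Since $\phi$ is locally Lipschitz,
\[
\Theta(v)-\Theta(u)=\eta(t)\big(\phi(v)-\phi(u)\big)+o(\|v-u\|).
\]
Hence for any $\sigma'\in(\sigma,1)$, the point $u$ is a local minimizer of $\phi+\frac{\sigma'}{\eta(t)}\|\cdot-u\|$ on $\Omega$. Put $y:=f(x)-te$. Then $f(u)\leqq y$, and the indices attaining the maximum in $\phi(u)$ are exactly those with $f_i(u)=y_i$. Lemma~\ref{L21} yields $\eta(t)\nu(u,y)\le\sigma'<1$, a contradiction.\epf

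\begin{theorem}\label{T41}
For every definable family of problems there is $C>0$ such that the following hold for each member, each closed ball $B$ of radius $R$, and each $c\in(0,1]$.
\begin{enumerate}
\item[\bf(i)] If all the pairs $(x^k,x^{k+1})$ of a finite or infinite sequence are $c$-steps, then
\[
\sum_{k:\ x^k\in B}\min\big\{c\|x^{k+1}-x^k\|,\,R\big\}\le CR.
\]
In particular, a sequence contained in $B$ has length at most $2CR/c$.
\item[\bf(ii)] Let $x(\cdot)$ be a locally absolutely continuous curve in $\Omega$ such that, for almost every $t$,
\[
(f_i\circ x)'(t)\le-c\,\nu(x(t))\|x'(t)\|\ \text{ for all }i,\qquad x'(t)=0\ \text{ if }\nu(x(t))=0.
\]
Then the part of the curve lying in $B$ has length at most $CR/c$.
\end{enumerate}
Furthermore, such a sequence or curve has finite length and converges as soon as it has a cluster point.
\end{theorem}
\pf Take $N$ from Theorem~\ref{T32} and put $C:=(18n+1)N$.

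(i) Let $\delta_k:=\delta(x^k,x^{k+1})$, $s_k:=-\sum_{j<k}\delta_j$, and $z^k:=f(x^k)-s_ke$. Then $s_k$ decreases strictly and $z^{k+1}\leqq z^k$. Suppose that the sum exceeds $CR$. Each term is at most $R$, so there are indices $k_1<\cdots<k_N$ such that the part of the sum over each block $k_p\le k<k_{p+1}$ exceeds $18nR$.

Apply Theorem~\ref{T32} to the pairs $(s_{k_p},z^{k_p})$, listed in reverse order, and to the concentric ball of radius $2R$. It selects one block and a function $\eta$ with $\int\eta\le18nR$. Let $k$ belong to this block and let $x^k\in B$. Since $f(x^k)-te=z^k+(s_k-t)e$, Lemma~\ref{L41} applies with $r=R$ and the function $t\mapsto\eta(s_k-t)$. It gives
\[
\min\big\{c\|x^{k+1}-x^k\|,\,R\big\}\le\int_{s_{k+1}}^{s_k}\eta(s)\,ds.
\]
Summing over the block gives at most $18nR$, a contradiction. If the whole sequence lies in $B$, its steps have length at most $2R$, and so each term is at least $c\|x^{k+1}-x^k\|/2$.

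(ii) Let $s(t)$ be a primitive of $-c\,\nu(x(t))\|x'(t)\|$, and put $z(t):=f(x(t))-s(t)e$. Both are nonincreasing. If the bound fails, there are $N-1$ consecutive time intervals on each of which the length in $B$ exceeds $9nR/c$. The function $s$ decreases strictly across each of them, because $\nu>0$ almost everywhere on $\{x'\ne0\}$. On one of these intervals Theorem~\ref{T32} gives
\[
c\|x'(t)\|\le-\eta(s(t))\,s'(t)\quad\text{for almost every }t\text{ with }x(t)\in B.
\]
Integration bounds the length in $B$ on this interval by $9nR/c$, a contradiction.

Finally, let $\bar x$ be a cluster point of the sequence and take $B:=B(\bar x,1)$. Choose $k_0$ such that $\|x^{k_0}-\bar x\|<1/2$ and the tail of the series in (i) from $k_0$ is less than $c/2$. By induction, the sequence stays in $B$ from $k_0$ on, and its remaining length is less than $1/2$. The argument for curves is the same.\epf

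\subsection{Steepest descent and proximal gradient methods}
Let $f$ be $C^1$ and $\Omega=\R^n$. Denote by $-d(x)$ the shortest vector in the convex hull of $\nabla f_1(x),\ldots,\nabla f_m(x)$. Then
\[
\|d(x)\|=\nu(x),\qquad\langle\nabla f_i(x),d(x)\rangle\le-\nu(x)^2\quad\text{for all }i.
\]
So Theorem~\ref{T41}(ii), with $c=1$, applies to the steepest descent dynamics $x'=d(x)$. If a trajectory on $[0,\infty)$ has a cluster point, it converges and $\int_0^\infty\nu(x(t))\,dt<\infty$. Its limit is thus Pareto critical.

The method of \cite{FS} is the following.

\medskip\noindent{\bf(SD)} Fix $\beta\in(0,1)$. Stop if $d(x^k)=0$. Otherwise put $x^{k+1}:=x^k+\alpha_kd(x^k)$, where $\alpha_k$ is the largest $\alpha\in\{1,\frac12,\frac14,\ldots\}$ such that
\[
f_i\big(x^k+\alpha d(x^k)\big)\le f_i(x^k)+\beta\alpha\big\langle\nabla f_i(x^k),d(x^k)\big\rangle\quad\text{for all }i.
\]

Below we write $\rho_k:=\|x^{k+1}-x^k\|$ and $\delta_k:=\delta(x^k,x^{k+1})$. For (SD) we have
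\begin{equation}\label{arm}
\delta_k\ge\beta\,\nu(x^k)\rho_k,\qquad\rho_k\le\nu(x^k).
\end{equation}
The next theorem needs no Lipschitz condition on the gradients.

\begin{theorem}\label{T42}
Let $f$ be definable and $C^1$. An infinite sequence generated by {\rm(SD)} either satisfies $\|x^k\|\to\infty$, or has finite length and converges to a Pareto critical point.
\end{theorem}
\pf Let $\bar x$ be a cluster point. The values $f(x^k)$ decrease strictly to $\bar y:=f(\bar x)$. Apply Theorem~\ref{T31} with $X:=B(\bar x,1)$, and put $h_k:=h(f(x^k))>0$. Note that $h_k-h_{k+1}\ge\delta_k$. If $k$ is large and $x^k\in X$, then concavity, \eqref{arm}, and \eqref{KL} give
\[
\psi(h_k)-\psi(h_{k+1})\ge\psi'(h_k)\,\delta_k\ge\beta\rho_k.
\]
Choose a large $k_0$ with $\|x^{k_0}-\bar x\|+\psi(h_{k_0})/\beta<1$. By induction, the sequence stays in $X$ from $k_0$ on, and $\sum_{k\ge k_0}\rho_k\le\psi(h_{k_0})/\beta$. So $x^k\to\bar x$. Every cluster point of (SD) is Pareto critical by \cite[Theorem~1]{FS}.\epf

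For nonsmooth constrained problems we use the scheme of \cite{TFY}, without its convexity assumptions. Let $f_i=g_i+q_i$, where $\nabla g_i$ is $L$-Lipschitz and $q_i$ is locally Lipschitz.

\medskip\noindent{\bf(PG)} Take $\alpha_k\in[\alpha_-,\alpha_+]$, where $\alpha_->0$ and $\alpha_+L<1$. Let $x^{k+1}$ be a minimizer on $\Omega$, assumed to exist, of $m_k(u)+\frac1{2\alpha_k}\|u-x^k\|^2$, where
\[
m_k(u):=\max_i\big\{\langle\nabla g_i(x^k),u-x^k\rangle+q_i(u)-q_i(x^k)\big\}.
\]
Stop if $x^{k+1}=x^k$.\medskip

The choice $q_i=0$ gives a projected gradient method, and $g_i=0$ gives a proximal point method.

\begin{theorem}\label{T43}
Let an infinite sequence be generated by {\rm(PG)}, or by {\rm(SD)} with $L$-Lipschitz gradients. There are $b,c>0$, depending only on $L$ and the step parameters, such that the following hold with $C$ from Theorem~\ref{T41}.
\begin{enumerate}
\item[\bf(i)] Either $\|x^k\|\to\infty$, or the sequence has finite length and converges to a Pareto critical point $\bar x$.
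\item[\bf(ii)] If the sequence lies in a ball of radius $R$, then its length is at most $2CR/c$, and $\nu(x^k)\ge\varepsilon$ for at most $2bCR/(c\varepsilon)$ indices $k\ge1$.
\item[\bf(iii)] Suppose that $x^k\to\bar x$ and the structure is polynomially bounded. Let $\theta$ be the exponent of Theorem~\ref{T31} for $\bar y=f(\bar x)$ and $X=B(\bar x,2)$. Then the convergence is R-linear if $\theta=1/2$, and otherwise
\[
\|x^k-\bar x\|=O\big(k^{-(1-\theta)/(2\theta-1)}\big).
\]
\end{enumerate}
\end{theorem}
\pf We first find $a,b,c>0$ such that
\begin{equation}\label{abc}
(x^k,x^{k+1})\text{ is a $c$-step},\qquad\delta_k\ge a\rho_k^2,\qquad\nu(x^{k+1})\le b\rho_k.
\end{equation}
Put $\phi_k(u):=\max_i(f_i(u)-f_i(x^k))$, so that $\delta_k=-\phi_k(x^{k+1})$.

{\em The case of {\rm(PG)}.} We have $|m_k(u)-\phi_k(u)|\le\frac L2\|u-x^k\|^2$. Comparing $x^{k+1}$ with $x^k$ in the subproblem gives $\delta_k\ge\frac12(1/\alpha_+-L)\rho_k^2$. Now let $u\in\Omega$ satisfy $\phi_k(u)\le-\delta_k$, and put $r:=\|u-x^k\|$. Comparing $x^{k+1}$ with $u$ gives
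\[
\frac{\rho_k^2-r^2}{2\alpha_k}\le m_k(u)-m_k(x^{k+1})\le\frac L2\big(r^2+\rho_k^2\big).
\]
Hence $r\ge c\rho_k$ with $c^2:=(1-\alpha_+L)/(1+\alpha_+L)$. Finally, apply Lemma~\ref{L21} to the subproblem. Since $\partial f_i=\nabla g_i+\partial q_i$, it yields $\nu(x^{k+1})\le(1/\alpha_-+L)\rho_k$.

{\em The case of {\rm(SD)}.} By \eqref{arm}, $\delta_k\ge\beta\rho_k^2$. The line search accepts every trial step $\alpha\le2(1-\beta)/L$, so $\alpha_k\ge\alpha_-:=\min\{1,(1-\beta)/L\}$. Hence
\[
\nu(x^{k+1})\le\nu(x^k)+L\rho_k\le(1/\alpha_-+L)\rho_k.
\]
Put $c:=\beta/(1+L/2)$ and suppose that $r:=\|u-x^k\|<c\rho_k$. Then $r\le\nu(x^k)$. Averaging the functions $f_i(u)-f_i(x^k)$ with the weights that define $d(x^k)$, we get
\[
\phi_k(u)\ge-\nu(x^k)r-\tfrac L2r^2\ge-(1+L/2)\,\nu(x^k)r>-\beta\,\nu(x^k)\rho_k\ge-\delta_k.
\]
This proves \eqref{abc} in both cases.

Assertions (i) and (ii) follow from \eqref{abc}, Theorem~\ref{T41}, and the lower semicontinuity of $\nu$.

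For (iii), let $h_k:=h(f(x^k))$ and $\psi(s)=\kappa s^{1-\theta}$. For large $k$, the values $f(x^k)-te$ with $t\in[0,\delta_k]$ lie in the range of \eqref{KL}. Lemma~\ref{L41} with $r=1$ and $\eta(t)=\psi'(h_k-t)$ gives $c\rho_k\le\psi(h_k)-\psi(h_{k+1})$. Therefore
\[
\|x^k-\bar x\|\le\kappa h_k^{1-\theta}/c.
\]
By \eqref{abc} and \eqref{KL}, there is $\kappa_1>0$ such that $h_k-h_{k+1}\ge\kappa_1h_{k+1}^{2\theta}$ for large $k$. If $\theta=1/2$, then $h_k$ decreases geometrically. If $\theta>1/2$, we argue as in \cite{AB}. The difference $h_{k+1}^{1-2\theta}-h_k^{1-2\theta}$ is at least $(2\theta-1)\kappa_14^{-\theta}$ when $h_{k+1}\ge h_k/2$, and at least $(2^{2\theta-1}-1)h_k^{1-2\theta}$ otherwise. So it is bounded below by a positive constant, and $h_k=O(k^{-1/(2\theta-1)})$.\epf

The conditions of \cite{KMPT} for the existence of Pareto efficient solutions exclude the escape to infinity.

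\begin{corollary}
Let $S:=\{x\in\Omega\,|\,f(x)\leqq f(x^0)\}$. Assume that $f(S)$ is bounded and that the weak Palais--Smale condition holds: no sequence $u^k\in S$ satisfies $\|u^k\|\to\infty$ and $\|u^k\|\nu(u^k)\to0$. Then the sequences in Theorems~\ref{T42} and \ref{T43} that start at $x^0$ converge to Pareto critical points.
\end{corollary}
\pf By \cite[Theorem~3.1 and Remark~3.1]{KMPT}, these assumptions imply that $S$ is bounded. The iterates remain in $S$.\epf

\begin{remark}
{\bf(i)} The proof of Theorem~\ref{T43} uses the constant $L$ only on the balls $B(x^k,2\rho_k)$. Locally Lipschitz gradients are thus enough for bounded (SD) sequences.

{\bf(ii)} Theorems~\ref{T31} and \ref{T42} hold for every real analytic $f$ on $\Omega=\R^n$. Indeed, \eqref{KL} involves $f$ only near $X$, and the composition of $f$ with the projection onto a larger ball is definable in the polynomially bounded structure $\R_{\rm an}$.
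\end{remark}

\section{Conclusions}\label{S5}

For definable data, descent methods with several objectives enjoy the same basic guarantees as their scalar ancestors: a \L ojasiewicz inequality, finite length, convergence, and uniform length bounds. No convexity or error bound has to be assumed. Three questions are left open.

1. Does steepest descent with respect to a nonpolyhedral ordering cone \cite{GS} converge for polynomial data? Example~\ref{E32} shows that our inequalities do not extend to that setting.

2. How large are the constants $N$ and $C$ for polynomial problems? Our proof goes through Ramsey's theorem and gives no useful estimate, whereas explicit bounds are known for $m=1$ \cite{DK}.

3. Do the secants of a multiobjective descent trajectory converge, at its limit point or at infinity? For scalar definable gradient flows this was recently proved in \cite{DJK}.

\end{document}
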